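# Gupta's three normal subgroup problem for arbitrary triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R,S,T$ be normal subgroups of a free group $F$, and let $D=F\cap(1+\mathbf{rst})$. Mikhailov and Passi identified $D$ with the isolator $I$ of an explicit commutator subgroup when $R\subseteq T$ and two homology groups are torsion. We give a necessary and sufficient condition for $D=I$, valid for all triples. For $R\subseteq T$ we give generators of $D$, up to isolator, with no homological hypothesis. For an arbitrary triple we compute $D$ rationally, modulo an explicit subgroup, as a fifth hyperhomology group.

## 1. Results

For $R\lhd F$ put $\mathbf r=(R-1)\mathbb ZF$. Enright proved that $F\cap(1+\mathbf{rs})=(R\cap S)'$; see [2, Theorem 1.6, p. 3]. N. Gupta [2, Problem 6.3, p. 119] asked for an identification of
$$D=F\cap(1+\mathbf{rst}).$$
Put
$$A=R\cap S,\quad B=S\cap T,\quad C=R\cap T,\quad N=R\cap S\cap T,$$
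$$I_0=[A'\cap B',C]\,(N\cap A')'\,(N\cap B')',\qquad I=\sqrt{I_0},$$
where $\sqrt{\ }$ denotes the isolator in $F$.

**Previous results.** The equality $D=I$ is known for $S=F$ (C. K. Gupta [1], Mikhailov–Passi [5]), for $R=S$ (Karan–Kumar–Vermani [4]), and for $R=T=F$ (Stöhr [8]). The strongest further result I know is due to Mikhailov and Passi [6, Theorem 1.1]:

> $D=I$ if $R\subseteq T$ and both $H_3(R/N;\mathbb Z)$ and $H_4(R/N;\mathbb Z)$ are torsion.

For $T=F$ and $\operatorname{cd}(R/N)\le3$, they also give a lower bound for $D/I_0$ and an example with $D\ne I$.

**Conventions.** From now on homology has rational coefficients. A group as a subscript denotes coinvariants, and $V[n]$ is the space $V$ placed in degree $n$. We write ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Put
$$G=C/N,\qquad V_A=H_1(A/N),\qquad V_B=H_1(B/N),\qquad V=V_A\otimes V_B.$$
Call the triple *distributive* if $RS\cap TS=CS$. This holds whenever one of $R,S,T$ contains another.

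**Theorem A.** *The group $D/I$ is torsion-free abelian.*

1. *For a distributive triple, $(D/I)\otimes\mathbb Q$ is isomorphic to*
$$\Theta=\big(H_3(G)\otimes(\Lambda^2V_A\oplus\Lambda^2V_B)\big)\oplus\big(H_2(G)\otimes(V_A\oplus V_B)\otimes V\big)\oplus\big(H_1(G)\otimes \operatorname{Sym}^2V\big).$$
2. *For every non-distributive triple, $D\neq I$.*

*Thus $D=I$ if and only if the triple is distributive and $\Theta=0$.*

For example, let $F$ have rank three and let $R,S,T$ be the kernels of the three exponent sums. Then $D/I$ has rank one, although $F/R$, $F/S$ and $F/T$ are cyclic.

**Theorem B.** *Let $R\subseteq T$. Then*
$$(D/I)\otimes\mathbb Q\cong H_3(R/N)\otimes\Lambda^2H_1(B/N).$$
*Moreover, $D$ is the isolator of the subgroup generated by $(R\cap B')'[N',R]$ and the elements*
$$\prod_i\big[[e,n_i],[r_i^{-1},d]\big],\qquad d,e\in B,\quad r_i\in R,\quad n_i\in N,\quad \prod_i[r_i,n_i]=1.\tag{1}$$

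So the hypothesis on $H_4$ in [6] is unnecessary. Up to conventions, the elements (1) were shown to lie in $D$ for $T=F$ in [6, §4], where they were proposed as candidates for nontrivial elements of $D/I$.

Non-distributive triples require new commutators. Let
$$P=\{(r,t)\in R\times T: rS=tS\}.$$
Let $E$ be generated by $I_0$ and the following elements, where $m,n\in N$ and $(r,t),(r_1,t_1)\in P$:
$$[{}^rm,{}^tn]\,[m,n]^{-1}\qquad\text{with } m\in B'\text{ or }n\in A',\tag{2}$$
$$[{}^{rt_1}m,{}^{tr_1}n]\,[{}^rm,{}^tn]^{-1}\,[{}^{t_1}m,{}^{r_1}n]^{-1}\,[m,n].\tag{3}$$
In §2 we define groups $Q\subseteq\Gamma$ and an explicit complex $\mathcal X$ of $\mathbb Q\Gamma$-modules. The groups, and the quasi-isomorphism type of $\mathcal X$, depend only on $F/N$ and the images of $R,S,T$ in it.

**Theorem C.** *For all $R,S,T$ we have $\sqrt E\subseteq D$, the group $D/\sqrt E$ is torsion-free abelian, and*
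$$(D/\sqrt E)\otimes\mathbb Q\cong\mathbb H_5(\Gamma,\mathcal X).$$
*If $V_A=V_B=0$, this is the relative group homology $H_5(\Gamma,Q)$. If $F/S$ is locally finite, then $D=\sqrt E$.*

The torsion group $\sqrt E/E$ is not computed here. The idea of interchanging two tensor factors comes from Stöhr [8], and symmetric squares were used for this problem in [5, 6].

Besides Enright's theorem and standard homological algebra, we use two published results about $Y\lhd F$:

- $F/Y'$ is torsion-free (Higman [3]).
- If $F$ is noncyclic and $Y\neq1$, then $Y/Y'$ has zero annihilator in $\mathbb Z[F/Y]$ (Passi [7]).

## 2. The complex $\mathcal X$

### Chains

Let $X$ be the Cayley tree of $F$. For $Y\lhd F$, let $\mathcal C^Y=(\mathcal C_1^Y\to\mathcal C_0^Y)$ be the rational chain complex of $Y\backslash X$. Its terms are free $\mathbb Q[F/Y]$-modules, and its homology groups are $\mathbb Q$ and $H_1(Y)$. Write $\mathcal C=\mathcal C^N$ and
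$$M=H_1(N),\qquad K_A=\ker(M\to H_1(A)),\qquad K_B=\ker(M\to H_1(B)),$$
$$K=K_A\cap K_B,\qquad L_A=M/K_A,\qquad L_B=M/K_B,\qquad L=M/(K_A+K_B).$$

For a complex $\mathcal Y=(\mathcal Y_1\to\mathcal Y_0)$ of free $\mathbb QG$-modules, dimension shifting gives natural isomorphisms
$$H_1(G,H_1\mathcal Y)\cong H_3(G,H_0\mathcal Y),\qquad \ker\big((H_1\mathcal Y)_G\to(\mathcal Y_1)_G\big)\cong H_2(G,H_0\mathcal Y).\tag{4}$$

We have $A\cap BC\subseteq A\cap T=N$, and similarly for $B$ and $C$. Hence $ABC/N=A/N\times B/N\times G$. Let $\mathfrak a,\mathfrak b$ be the rational augmentation ideals of $A/N,B/N$, and put
$$\mathcal K=\mathfrak a\mathcal C\cap\mathfrak b\mathcal C=\mathfrak{ab}\,\mathcal C.$$
The terms of $\mathcal C$ are free over this direct product. So the terms of $\mathfrak a\mathcal C$, $\mathfrak b\mathcal C$ and $\mathcal K$ are free $\mathbb QG$-modules and are $G$-direct summands of those of $\mathcal C$. These three complexes have $H_1=K_A,K_B,K$ and $H_0=V_A,V_B,V$, respectively. The action of $G$ on each $H_0$ is trivial.

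Every $d\in\mathcal K_0$ can be written as $d=\partial u=\partial v$ with $u\in\mathfrak a\mathcal C_1$ and $v\in\mathfrak b\mathcal C_1$, because $\mathfrak a\mathcal C_0$ and $\mathfrak b\mathcal C_0$ consist of boundaries in $\mathcal C$. Put
$$\pi(d)=\text{the class of }u-v\in M\text{ in }L.\tag{5}$$
The Mayer–Vietoris sequence of $\mathfrak a\mathcal C$ and $\mathfrak b\mathcal C$ shows that $\pi$ identifies $V=H_0(\mathcal K)$ with $\ker(L\to\mathcal C_1^{AB})$.

Define four complexes in degrees $2,1,0$:
$$\mathcal N=(M\to\mathcal C_1\to\mathcal C_0),\qquad \mathcal A=(L_A\to\mathcal C^A_1\to\mathcal C^A_0),$$
$$\mathcal B=(L_B\to\mathcal C^B_1\to\mathcal C^B_0),\qquad \mathcal J=(L\to\mathcal C^{AB}_1\to\mathcal C^{AB}_0).$$
All have $H_0=\mathbb Q$. Their only other homology is
$$H_1\mathcal A=V_A,\quad H_1\mathcal B=V_B,\quad H_1\mathcal J=V_A\oplus V_B,\quad H_2\mathcal J=V.\tag{6}$$

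### Groups

Let $\sigma$ interchange the factors of $F\times F$. The groups $P$ and $P^\sigma$ are both normal in $F\times_{F/S}F$. Put
$$\Pi=PP^\sigma\rtimes\langle\sigma\rangle,\qquad \Gamma=\Pi/(AB\times AB),\qquad Q=P/(A\times B)\cong(RS\cap TS)/S.$$
Then $G\subseteq Q\subseteq\Gamma$, with $G$ embedded diagonally. Distributivity means that $Q=G$.

The two projections embed $Q$ in $F/A$ and in $F/B$. Each projection $PP^\sigma/(AB\times AB)\to F/AB$ is also injective. Indeed, suppose that $(r,t),(r_1,t_1)\in P$ and $rt_1=ab\in AB$. Then $c=a^{-1}r=bt_1^{-1}\in C$, so $t\in cB$, $r_1\in c^{-1}A$, and $tr_1\in AB$.

Let $\sigma$ act on $\mathcal J\otimes\mathcal J$ by the graded interchange, which is the ordinary interchange on $L\otimes L$. Using the natural maps, define
$$\mathcal X=\operatorname{Cone}\Big(\operatorname{Ind}_Q^\Gamma(\mathcal A\otimes\mathcal B)\oplus\operatorname{Ind}_G^\Gamma(V[2]\otimes\mathcal N)\longrightarrow\mathcal J\otimes\mathcal J\Big).$$

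To see that $\mathcal X$ is independent of the presentation of $F/N$, take any free $\mathbb Q[F/N]$-resolution $\mathcal F$ of $\mathbb Q$. Define $\mathcal N,\mathcal A,\mathcal B$ by dividing $\mathcal F,\mathcal F_{A/N},\mathcal F_{B/N}$ by their 2-cycles and all higher terms. Define $\mathcal J$ as the pushout of $\mathcal A\leftarrow\mathcal N\to\mathcal B$. These constructions are functorial and preserve chain homotopies. They give the complexes above when $\mathcal F$ extends $\mathcal C$.

## 3. A membership test

For $g\in F$, let $e_1,\dots,e_k$ be the signed edges of a path from $1$ to $g$ in $X$. With $x\wedge y=x\otimes y-y\otimes x$, put
$$\hat g=\sum_ie_i,\qquad \tau(g)=\tfrac12\sum_{i<j}e_i\wedge e_j.$$
Backtracking changes neither expression. We use the same notation for their images in quotient graphs. From the definition,
$$\widehat{gh}=\hat g+g\hat h,\qquad\tau(gh)=\tau(g)+g\tau(h)+\tfrac12\hat g\wedge g\hat h.\tag{7}$$
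Consequently, for $m,n\in N$, we have in $\mathcal C_1\otimes\mathcal C_1$
$$\tau([m,n])=\hat m\wedge\hat n,\qquad \tau({}^gn)=g\tau(n)+\hat g\wedge g\hat n.\tag{8}$$

Put
$$U=A'\cap B',\qquad W=U\cap C',\qquad\Omega=(\mathcal C_1^A\otimes\mathcal C_1^B)_Q.$$
For $w\in U$, the chain $\hat w$ vanishes in $\mathcal C_1^A$ and in $\mathcal C_1^B$. So $\tau:U\to\mathcal C_1^A\otimes\mathcal C_1^B$ is an $F$-equivariant homomorphism.

**Proposition 1.** $D=\ker(\tau:W\to\Omega)$.

*Proof.* Since $\mathbf{rst}\subseteq\mathbf{rs}\cap\mathbf{st}\cap\mathbf{rt}$, Enright's theorem gives $D\subseteq W$.

Let $\Delta(\cdot)$ denote the integral augmentation ideal. The ideals $\mathbf r$ and $\mathbf t$ are free one-sided $\mathbb ZF$-modules, so
$$\mathbf{rt}/\mathbf{rst}\cong\Delta(R)\otimes_{\mathbb ZR}\mathbb Z[F/S]\otimes_{\mathbb ZT}\Delta(T).$$
This group is free abelian. The identity of $F/S$ has stabilizer $P$ in $R\times T$, and its orbit contributes the direct summand $(\Delta(R)\otimes_{\mathbb Z}\Delta(T))_P$. For $g,h\in C$, the product $(g-1)(h-1)$ corresponds to $(g^{-1}-1)\otimes(h-1)$ in this summand.

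The boundary map identifies $C_1(X;\mathbb Q)$ with $\Delta(F)\otimes\mathbb Q$. A transversal shows that $\Delta(R)$ is an $R$-direct summand of $\Delta(F)$, and likewise for $T$. So our summand embeds in $\Omega$, with
$$(g-1)(h-1)\longmapsto\widehat{g^{-1}}\otimes\hat h.$$

Extend $\theta(g)=\tau(g)+\frac12\hat g\otimes\hat g$ linearly to $\mathbb ZC$. By (7), in $\Omega$,
$$\theta((g-1)(h-1))=\hat g\otimes g\hat h=-\widehat{g^{-1}}\otimes\hat h.$$
For $w\in W$ we have $w-1\in\Delta(C)^2$. Its class therefore maps to $-\theta(w)=-\tau(w)$ under the embedding. ∎

By Higman's theorem $F/W$ is torsion-free, and hence so is $F/D$.

We next express $E$ in linear terms. Put
$$Y=M\otimes M,\qquad Y_1=K_A\otimes M+M\otimes K_B,\qquad Y_2=K_B\otimes M+M\otimes K_A.$$
The group $\Pi$ acts on $Y$, with $\sigma$ the ordinary interchange. We have $Y/Y_1=L_A\otimes L_B$ and $Y/(Y_1+Y_2)=L\otimes L$. Define
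$$\mathfrak e=\ker(L_A\otimes L_B\to\operatorname{Sym}^2L),\qquad \lambda:Y\to\mathfrak e,\quad\lambda(y)=y-\sigma y\bmod Y_1.$$

The map $\lambda$ induces an isomorphism
$$\Lambda^2M/(\Lambda^2K_A+\Lambda^2K_B+K\wedge M)\cong\mathfrak e.$$
To check this, write $M=K\oplus M_1\oplus M_2\oplus M_3$ as a vector space, with $K_A=K\oplus M_1$ and $K_B=K\oplus M_2$. Both sides become
$$(M_2\otimes M_1)\oplus(M_2\otimes M_3)\oplus(M_3\otimes M_1)\oplus\Lambda^2M_3.$$

Put $\mathfrak u=\big(U/[U,N](N\cap A')'(N\cap B')'\big)\otimes\mathbb Q$. Since $N'\subseteq U\subseteq N$ and $(N'/[N',N])\otimes\mathbb Q=\Lambda^2M$, we obtain an exact sequence of $G$-modules
$$0\to\mathfrak e\to\mathfrak u\to K\to0.\tag{9}$$
Here $\mathfrak u_G=(U/I_0)\otimes\mathbb Q$. By (8), $\tau$ is defined on $\mathfrak u$ and restricts to the inclusion $\mathfrak e\subseteq\mathcal C_1^A\otimes\mathcal C_1^B$.

The classes of (2) and (3) span the same subspaces of $\mathfrak e$ as, respectively,
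$$\lambda((p-1)y)\qquad(p\in P,\ y\in Y_2),\tag{10}$$
$$\lambda((p-1)(q-1)y)\qquad(p\in P,\ q\in P^\sigma,\ y\in Y).\tag{11}$$
Since $\lambda\sigma=-\lambda$, reversing the factors $p-1$ and $q-1$ in (11) gives the same span. Let $\mathfrak e^+$ be the quotient of $\mathfrak e_G$ by (10) and (11).

These elements vanish in $(L_A\otimes L_B)_Q$. For (10), use $\lambda(y)=y\bmod Y_1$ on $Y_2$. For (11), use that $P^\sigma$ normalizes $P$. Also $E\subseteq W$, so Proposition 1 gives $I_0\subseteq E\subseteq D$.

As $U/I_0$ is abelian and $F/D$ is torsion-free, $I/I_0$ and $\sqrt E/E$ are the torsion subgroups of $D/I_0$ and $D/E$. This proves the torsion-freeness assertions in Theorems A and C.

## 4. Two comparison lemmas

**Lemma 2.** *There exist a $G$-linear chain map $\varphi:\mathcal K\to V\otimes\mathcal C$, bijective on $H_0$, and a $G$-linear map $h:\mathcal K_1\to\mathcal C_1\otimes\mathcal C_1$ with the following properties. For $w\in U$:*

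- *the image $x(w)$ of $\tau(w)-h(\hat w)$ in $\mathcal C_1^A\otimes\mathcal C_1^B$ lies in $L_A\otimes L_B$;*
- *the images of $x(w)$ and of $\varphi(\hat w)\in V\otimes M$ in $\operatorname{Sym}^2L$ sum to zero.*

*Proof.* Let $\varepsilon:\mathcal C\to\mathbb Q$ be the augmentation. Its kernel $\widetilde{\mathcal C}$ has homology only in degree $1$. Let $o$ be the base vertex. Let $\mathsf s$ be the graded interchange on $\mathcal C\otimes\mathcal C$, so that $u\wedge v=(1+\mathsf s)(u\otimes v)$ for 1-chains.

Define an equivariant chain map $\delta:\mathcal C\to\mathcal C\otimes\mathcal C$ by
$$\delta(v)=v\otimes v,\qquad\delta(e)=\tfrac12(1+\mathsf s)\big((v+v')\otimes e\big),$$
where the edge $e$ runs from $v$ to $v'$. For a path with vertices $v_0,\dots,v_k$, telescoping gives
$$\partial\tau=\tfrac12(1+\mathsf s)\sum_j(v_{j-1}+v_j-v_0-v_k)\otimes e_j.$$
Thus, for $w\in N$,
$$\partial\tau(w)=\delta(\hat w)-(1+\mathsf s)(\hat w\otimes o).\tag{12}$$

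The surjection $1\otimes\varepsilon:\mathcal K\otimes\mathcal C\to\mathcal K$ has a kernel with $H_0=0$. Since $\mathcal K$ is free and lies in degrees $0,1$, this surjection has a $G$-linear chain section $\eta$. Put $\varphi=(\pi\otimes1)\eta$, where $\pi$ is zero on $\mathcal K_1$. It is bijective on $H_0$.

The chain map $f=\delta-(1+\mathsf s)\eta$ on $\mathcal K$ has $\mathsf s$-invariant values. It is killed by $1\otimes\varepsilon$, because $\varepsilon(\mathcal K)=0$. So it lands in $(\widetilde{\mathcal C}\otimes\widetilde{\mathcal C})^{\mathsf s}$, which has homology only in degree $2$. Hence $f$ is $G$-linearly null-homotopic in that complex. Let $h$ be the component of a null-homotopy on $\mathcal K_1$. For $w\in U$ we have $\hat w\in K$, and so
$$\partial h(\hat w)=\delta(\hat w)-(1+\mathsf s)\eta(\hat w).\tag{13}$$

By the Künneth formula,
$$\eta(\hat w)=\hat w\otimes o+\sum_id_i\otimes m_i+\partial y$$
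with $d_i\in\mathcal K_0$, $m_i\in M$ and $y\in\mathcal K_1\otimes\mathcal C_1$. Then $\varphi(\hat w)=\sum\pi(d_i)\otimes m_i$. Choose $u_i\in\mathfrak a\mathcal C_1$ and $v_i\in\mathfrak b\mathcal C_1$ with boundary $d_i$, and put
$$z=\tau(w)-h(\hat w)-(1+\mathsf s)y-\sum_i(u_i\otimes m_i-m_i\otimes v_i).$$
Equations (12) and (13) give $\partial z=0$, so $z\in M\otimes M$.

All terms after the first two vanish in $\mathcal C_1^A\otimes\mathcal C_1^B$. Thus $z$ maps to $x(w)$, which proves the first property.

The first three terms are antisymmetric tensors. So the image of $z$ in $\operatorname{Sym}^2M\subseteq\operatorname{Sym}^2\mathcal C_1$ is $-\sum(u_i-v_i)m_i$. The second property follows from (5). ∎

Let $\mathcal R$ be the kernel of the surjection
$$\mu:\operatorname{Ind}_Q^\Gamma(L_A\otimes L_B)\to L\otimes L.$$
The formula $j(x)=\frac12(1+\sigma)\otimes x$ defines a $G$-linear map $\mathfrak e\to\mathcal R$.

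**Lemma 3.** *The map $j$ induces an isomorphism $\mathfrak e^+\cong\mathcal R_\Gamma$.*

*Proof.* Call a function $c(g,y)$ on $\Pi\times Y$, linear in $y$, a *cocycle* if
$$c(gg',y)=c(g,g'y)+c(g',y).$$
Throughout, $p\in P$ and $q\in P^\sigma$.

*The map is well defined and onto.* Let $d(g,y)\in\mathcal R_\Gamma$ be the class of $1\otimes y-g^{-1}\otimes gy$. This is a cocycle with $d(p,y)=0$ and $d(\sigma,y)=j\lambda(y)$. It follows that $d(q,y)=j\lambda(y-qy)$. Since $qp\in Pq$, we have $d(q,py)=d(q,y)$. So $j$ kills (11).

For $y\in Y_2$, the element $d(\sigma,y)$ is the class of $1\otimes y$. So $j$ kills (10).

The space $\mathcal R$ is spanned by the elements $1\otimes y-g^{-1}\otimes gy$ together with $1\otimes Y_2$. Since $P$ and $\sigma$ generate $\Pi$, the induced map is onto.

*The map has a left inverse.* Define
$$c(pq,y)=\lambda(y-qy)\in\mathfrak e^+.$$
This is well defined because $P\cap P^\sigma$ acts on $Y$ through the diagonal $G$. It is a cocycle on $PP^\sigma$, because $pqp'q'\in Pqq'$ and (11) gives $\lambda((1-q)p'y)=\lambda((1-q)y)$.

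Setting $c(\sigma,y)=\lambda(y)$ extends $c$ to $\Pi$. Indeed, the relations $\sigma^2=1$ and $\sigma p\sigma=p^\sigma$ are respected:
$$\lambda(\sigma y)+\lambda(y)=0,\qquad\lambda(p\sigma y)+\lambda(y)=\lambda(y-p^\sigma y).$$

Choose a linear map $\ell:Y/Y_1\to\mathfrak e^+$ extending the projection $\mathfrak e\to\mathfrak e^+$. The cocycle $c'(g,y)=c(g,y)+\ell(gy)-\ell(y)$ satisfies
$$c'(\sigma,y)=0,\qquad c'(p,y)=\ell((p-1)y).$$
By (10), it vanishes when $y$ lies in the $\Pi$-submodule $Y_1+Y_2$. It also vanishes when $g$ lies in $\langle A\times B,\sigma\rangle$, which contains $AB\times AB$. So $c'$ descends to $\Gamma\times(L\otimes L)$.

Therefore $\psi(g\otimes y)=c'(g,y)+\ell(y)$ is a well-defined linear map on $\operatorname{Ind}_Q^\Gamma(L_A\otimes L_B)$. It satisfies $\psi(g\xi)=\psi(\xi)+c'(g,\mu\xi)$, so its restriction to $\mathcal R$ factors through $\mathcal R_\Gamma$. Finally, $\psi j(x)=\ell(x)$ for $x\in\mathfrak e$. ∎

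## 5. Proof of Theorem C

The top term of $\mathcal X$ is
$$\mathcal X_5=\operatorname{Ind}_Q^\Gamma(L_A\otimes L_B)\oplus\operatorname{Ind}_G^\Gamma(V\otimes M).$$
Put $\mathcal R'=\ker(\mathcal X_5\to L\otimes L)$. Since $\mu$ is onto, there is an exact sequence
$$0\to\mathcal R\to\mathcal R'\to\operatorname{Ind}_G^\Gamma(V\otimes M)\to0.\tag{14}$$

Let $\mathcal X'$ be the subcomplex obtained by omitting $\mathcal X_5$ and the summand $L\otimes L$ of $\mathcal X_4$. Its terms are projective over $\mathbb Q\Gamma$. Indeed, by the injectivity of the projections in §2, each remaining tensor product has a factor that is free over $Q$, over $G$, or over the index-two subgroup $PP^\sigma/(AB\times AB)$, as appropriate. The last case suffices because $2$ is invertible.

The quotient $\mathcal X/\mathcal X'$ is quasi-isomorphic to $\mathcal R'[5]$. Hence $\mathbb H_5(\Gamma,\mathcal X)$ is the kernel of
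$$\mathcal R'_\Gamma\to(\mathcal X'_4)_\Gamma=(\mathcal C_1^A\otimes L_B)_Q\oplus(L_A\otimes\mathcal C_1^B)_Q\oplus(V\otimes\mathcal C_1)_G.$$
By freeness, each of the first two summands embeds in $\Omega$. Thus
$$\mathbb H_5(\Gamma,\mathcal X)=\ker\big(\mathcal R'_\Gamma\to\Omega\oplus(V\otimes\mathcal C_1)_G\big).\tag{15}$$

By Lemma 2, the formula
$$w\longmapsto\Big(\tfrac12(1+\sigma)\otimes x(w),\ \tfrac12(1+\sigma)\otimes\varphi(\hat w)\Big)$$
defines a $G$-linear map from (9) to (14) that extends $j$. Since $\sigma$ centralizes $G$ and acts trivially on $\Gamma$-homology, Shapiro's lemma gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
H_1(G,K)&\to&\mathfrak e^+&\to&(U/E)\otimes\mathbb Q&\to&K_G&\to&0\\
\downarrow\varphi&&\downarrow j&&\downarrow&&\downarrow\varphi\\
H_1(G,V\otimes M)&\to&\mathcal R_\Gamma&\to&\mathcal R'_\Gamma&\to&(V\otimes M)_G&\to&0.
\end{array}$$
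The first vertical map is an isomorphism by (4), and the second by Lemma 3. By (4) again, the last restricts to an isomorphism
$$\ker\big(K_G\to(\mathcal K_1)_G\big)\cong\ker\big((V\otimes M)_G\to(V\otimes\mathcal C_1)_G\big).$$

As $\mathcal K_1$ is a $G$-summand of $\mathcal C_1$, the space $(\mathcal K_1)_G$ embeds in $\mathcal C_1^C$. The preimage of the left-hand kernel in $(U/E)\otimes\mathbb Q$ is therefore $(W/E)\otimes\mathbb Q$. The five lemma gives
$$(W/E)\otimes\mathbb Q\cong\ker\big(\mathcal R'_\Gamma\to(V\otimes\mathcal C_1)_G\big).$$
For $w\in W$ we have $\hat w=0$ in $(\mathcal K_1)_G$, so $x(w)=\tau(w)$ in $\Omega$. Proposition 1 and (15) now give
$$(D/E)\otimes\mathbb Q\cong\mathbb H_5(\Gamma,\mathcal X).$$

If $V_A=V_B=0$, then by (6) the complex $\mathcal X$ is quasi-isomorphic to $\operatorname{Cone}(\mathbb Q[\Gamma/Q]\to\mathbb Q)$. Its hyperhomology is $H_*(\Gamma,Q)$.

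If $F/S$ is locally finite, then so are $Q$ and $\Gamma$, and rational coinvariants are exact. Also $H_5(\mathcal X)=0$ by (6). Hence $\mathbb H_5(\Gamma,\mathcal X)=0$ and $D=\sqrt E$. ∎

## 6. Proof of Theorem A(1)

Here $Q=G$ and $\Gamma=G\times\langle\sigma\rangle$. The map $j$ identifies $\mathfrak e$ with $\mathcal R^\sigma$, so Lemma 3 gives $\mathfrak e^+=\mathfrak e_G$. Thus $E/I_0$ is torsion and $\sqrt E=I$. Taking $\sigma$-coinvariants in Theorem C gives
$$(D/I)\otimes\mathbb Q\cong\mathbb H_5\Big(G,\operatorname{Cone}\big((\mathcal A\otimes\mathcal B)\oplus(V[2]\otimes\mathcal N)\to\operatorname{Sym}^2\mathcal J\big)\Big),\tag{16}$$
where the symmetric square is graded.

Let $\widetilde{\mathcal A}\simeq V_A[1]$ and $\widetilde{\mathcal B}\simeq V_B[1]$ be the kernels of the augmentations. By (6), the natural maps
$$\mathcal N\oplus\widetilde{\mathcal A}\to\mathcal A,\qquad\mathcal N\oplus\widetilde{\mathcal B}\to\mathcal B,\qquad\mathcal N\oplus\widetilde{\mathcal A}\oplus\widetilde{\mathcal B}\oplus V[2]\to\mathcal J$$
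are compatible $G$-linear quasi-isomorphisms. Over $\mathbb Q$, tensor products and symmetric squares preserve quasi-isomorphisms, so we may substitute these sums in (16).

The source then has five summands:
$$\mathcal N\otimes\mathcal N,\quad\widetilde{\mathcal A}\otimes\mathcal N,\quad\mathcal N\otimes\widetilde{\mathcal B},\quad\widetilde{\mathcal A}\otimes\widetilde{\mathcal B},\quad V[2]\otimes\mathcal N.$$
Since $\mathcal N\simeq\mathbb Q$, they map quasi-isomorphically to five of the ten summands of the symmetric square. In particular, the map in (16) is injective on hyperhomology. Its cone is quasi-isomorphic to the sum of the other five summands, hence to
$$(\Lambda^2V_A\oplus\Lambda^2V_B)[2]\ \oplus\ \big((V_A\oplus V_B)\otimes V\big)[3]\ \oplus\ (\operatorname{Sym}^2V)[4].$$
The action of $G$ on this complex is trivial, so its fifth hyperhomology is $\Theta$. ∎

## 7. Proof of Theorem B

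If $R\subseteq T$, then $A=N$, $C=R$ and $V_A=V=0$. Theorem A(1) gives the stated isomorphism. Also $L_A=M$, $L_B=L$ and $\mathfrak u=\mathfrak e$.

The element (1) lies in $N'$, and its class in $\mathfrak e$ is
$$\sum_i(e-1)\hat n_i\otimes(r_i^{-1}-1)\hat d\ \in K_B\otimes L.\tag{17}$$
In $\Omega$ this equals $\sum_i(e-1)(r_i-1)\hat n_i\otimes\hat d=0$. So (1) lies in $D$. It remains to show that the classes (17) span $(D/I)\otimes\mathbb Q$.

By the injectivity noted in §6, the space (16) maps to zero in $\mathbb H_4(G,\mathcal A\otimes\mathcal B)\subseteq(M\otimes L)_G$. Therefore
$$(D/I)\otimes\mathbb Q=\ker\big(\mathfrak e_G\to(M\otimes L)_G\big).$$
This is the image of the connecting map from $H_1(G,\operatorname{Sym}^2L)$, and $H_1(G,L\otimes L)$ maps onto the latter group.

Let $\partial_1$ and $\partial_2$ denote the connecting maps for
$$0\to K_B\to M\to L\to0,\qquad0\to L\to H_1(B)\to V_B\to0,$$
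used in the first and the second tensor factor, respectively. Thus $(D/I)\otimes\mathbb Q$ is the image of $\partial_1H_1(G,L\otimes L)$ in $\mathfrak e_G$.

Apply (4) to $L\otimes\mathcal C\to L\otimes\mathcal C^B$. It shows that $H_1(G,L\otimes M)\to H_1(G,L\otimes H_1(B))$ is bijective. Hence
$$H_1(G,L\otimes L)=\operatorname{im}H_1(G,L\otimes M)+\partial_2H_2(G,L\otimes V_B).$$
The first summand has the same image in $H_1(G,\operatorname{Sym}^2L)$ as $H_1(G,M\otimes L)$, so it contributes zero. Since $\partial_1\partial_2=-\partial_2\partial_1$, the space $(D/I)\otimes\mathbb Q$ lies in the image of
$$H_1(G,K_B)\otimes V_B\xrightarrow{\partial_2}(K_B\otimes L)_G\to\mathfrak e_G.$$

Next apply (4) to the chain maps $e-1:\mathcal C\to\mathfrak b\mathcal C$ for $e\in B$. This gives
$$H_1(G,K_B)=\sum_{e\in B}(e-1)H_1(G,M).$$
The space $H_1(G,M)$ is spanned by bar cycles $\sum[r_i]\otimes\hat n_i$ with $\sum(r_i-1)\hat n_i=0$, that is, with $\prod[r_i,n_i]\in N'$. Applying $e-1$, tensoring with the class of $d\in B$, and applying $\partial_2$ gives
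$$\sum_i r_i(e-1)\hat n_i\otimes(r_i-1)\hat d.$$
In coinvariants this is the negative of (17). Finally, appending pairs with $r_i\in N$ makes $\prod[r_i,n_i]=1$ without changing (17). ∎

## 8. Proof of Theorem A(2)

**Lemma 4.** *Let $G\lhd H$. Let $u$ be a nonzero element of a free $\mathbb QH$-module $M_1$, and let $M_0\subseteq M_2$ be $\mathbb QH$-modules such that $M_0$ has zero annihilator. If $0\neq\omega\in\mathbb Q[H/G]$, then $\omega(u\otimes M_0)\ne0$ in $(M_1\otimes M_2)_G$.*

*Proof.* Projecting to a coordinate, we may assume $M_1=\mathbb QH$ and $u=\sum u_gg$. The map
$$(\mathbb QH\otimes M_2)_G\to\mathbb Q[H/G]\otimes M_2,\qquad g\otimes y\mapsto\bar g\otimes g^{-1}y,$$
sends $\omega(u\otimes y)$ to $\sum u_g\omega\bar g\otimes g^{-1}y$. The tensor $\sum u_g\omega\bar g\otimes g^{-1}\in\mathbb Q[H/G]\otimes\mathbb QH$ is nonzero. So it cannot annihilate every $y\in M_0$. ∎

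Put $Z=Q/G=(RS\cap TS)/CS$. This group is abelian because $[RS,TS]\subseteq CS$. Suppose, for a contradiction, that $Z\ne1$ and $D=I$. Then $E\subseteq I$, so (10) and (11) vanish in
$$\Omega_0=(\mathcal C_1^A\otimes\mathcal C_1^B)_G.$$

Put $R_1=R\cap TS$, $T_1=T\cap RS$ and $F_1=R_1T_1$. Since $[R_1,T_1]\subseteq R_1\cap T_1=C$, there is a homomorphism
$$\zeta:F_1\to Z\times Z,\qquad r_1t_1\mapsto(\bar r_1,\bar t_1).$$
It is onto and has kernel $ABC$.

Take any $z\ne1$ in $Z$, lift it to $p=(r,t)\in P$, and put $q=(t,r)$. Then $\zeta(r)=(z,1)$ and $\zeta(t)=(1,z)$. So $\langle r,t\rangle$ is noncyclic and $1\ne[r,t]\in N$. Passi's theorem therefore applies to $A$, $B$ and $N$.

**Step 1: $A=B=N$.** We have
$$L_B\supseteq(r-1)H_1(B),\qquad L_A\supseteq(t-1)H_1(A).$$
If $\theta\in\mathbb Q[T_1/B]$ kills $L_B$, then $\theta(r-1)=0$ in $\mathbb Q[F/B]$. Since $r\notin T$, this forces $\theta=0$. So $L_B$ has zero annihilator in the group algebra of $Q\cong T_1/B$.

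Let $u$ lie in the image of $K_B$ in $\mathcal C_1^A$. By (10), $(p-1)(u\otimes L_B)=0$ in $\Omega_0$. Lemma 4, with $H=Q$, gives $u=0$.

For $b\in B$, the image of $K_B$ contains $(b-1)(t-1)H_1(A)$. So $(b-1)(t-1)=0$ in $\mathbb Q[F/A]$. Since $t\notin AB$, we get $b\in A$. Thus $B=N$, and symmetrically $A=N$.

**Step 2: $Z$ has exponent two.** Both projections now identify $H=PP^\sigma/(N\times N)$ with $F_1/N$. Under the first, $H/G\cong Z\times Z$ with $p\mapsto(z,1)$ and $q\mapsto(1,z)$. By (11), the bilinear map
$$\beta(m,n)=(p-1)(q-1)(m\otimes n)\in\Omega_0\qquad(m,n\in M)$$
is symmetric. Hence
$$p\beta(m,n)=\beta(rm,tn)=\beta(tn,rm)=q\beta(n,m)=q\beta(m,n).$$
Lemma 4 gives, in $\mathbb Q[Z\times Z]$,
$$0=(p-q)(p-1)(q-1)=p^2q+q^2+p-pq^2-p^2-q.$$
The term $p$ can cancel only against $pq^2$. So $z^2=1$, and $z$ was arbitrary.

**Step 3: the contradiction.** By Step 2 there is a character $\chi:F_1\to\{\pm1\}$, factoring through $\zeta$, with $\chi(r)=\chi(t)=-1$. Put $s=rt^{-1}\in S$. Then $\chi(s)=1$ and $s^2\in S\cap\ker\zeta=N$.

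The element $\zeta(s)$ is nontrivial in an elementary abelian 2-group. So some member of a free basis of $F_1$ has odd exponent sum in $s$. Let $f:F_1\to\mathbb Z$ be this exponent sum. Let $f':F_1\to\mathbb Z$ agree with $f$ on the basis and satisfy
$$f'(gh)=f'(g)+\chi(g)f'(h).$$
Then $f'\equiv f\pmod 2$. So $f(s^2)=2f(s)$ and $f'(s^2)=2f'(s)$ are both nonzero.

Both functions restrict to homomorphisms on $C$. On $M$ they satisfy $f(gm)=f(m)$ and $f'(gm)=\chi(g)f'(m)$ for $g\in F_1$. Extend them linearly from $H_1(C)$ to $\mathcal C_1^C=(\mathcal C_1)_G$. Then $f\otimes f'$ is a functional on $\Omega_0$, and
$$(f\otimes f')\beta(m,n)=4f(m)f'(n).$$
For $m=(1+r)\widehat{s^2}$ and $n=(1-r)\widehat{s^2}$ we have $f(m)f'(n)\neq0$, whereas $f(n)f'(m)=0$. This contradicts the symmetry of $\beta$. ∎
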